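\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Master equation and holomorphic forms]{Master equation and holomorphic forms on moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I study holomorphic forms on the Deligne--Mumford spaces $\Mb_{g,n}$ through the equations satisfied by their boundary values. These are a gluing relation at the nodes and one further relation, which comes from cuspidal curves. I prove that there are no forms of degree $0<k\leq 20$ in genus three and none of degree $0<k\leq 24$ in genus at least four. This establishes the vanishing predicted by Bergstr\"om and Faber, and leads to the complete list of forms of degree at most $22$. In arbitrary genus I show that there are no forms of degree $0<k<11g/6$.
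\end{abstract}
\maketitle

\section{Introduction.}
Holomorphic forms on $\Mb_{g,n}$ obstruct its unirationality and produce non-tautological cohomology. In genus one and two they come from modular forms. In higher genus little is known. The classification of Chenevier and Lannes \cite{CL}, combined with the Langlands conjectures, restricts the motives which can occur up to weight $22$, see \cite{BF}. Canning, Larson, Payne and Willwacher \cite{CLPW} found all forms of degree $k\leq 18$, by the induction of Arbarello and Cornalba \cite{AC}. Their answer for $k=19$, and that of Fontanari \cite{Fon} for $k=20$, is conditional on
\begin{equation}\label{conj}
H^{19,0}(\Mb_{3,15})=0,\qquad H^{20,0}(\Mb_{3,16})=0 .
\end{equation}
This is \cite[Conjecture 1.2]{CLPW}, which rests on computations of Bergstr\"om and Faber; see also the survey \cite{Lar}. The earlier method takes its initial cases from unirationality, and these two spaces are of general type. For large $g$ the best published vanishing range that I know is $0<k\leq (2g-2)/3$, which follows from homological stability \cite{Bol} and the theorem of Madsen and Weiss \cite{MW}.

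Here I prove \eqref{conj} and determine the forms of degree $21$ and $22$ in genus three, see Theorem \ref{thm2} in Section \ref{genus3}. In genus $g\geq4$ there are no forms of positive degree at most $24$, see Theorem \ref{thm3} in Section \ref{low}. The same method gives $H^{k,0}(\Mb_{g,n})=0$ for $0<k<11g/6$ and all $n$, see Theorem \ref{thm1} in Section \ref{general}. I do not claim that the constant $11/6$ is optimal.

The boundary values of an unknown form satisfy a linear equation indexed by graphs with two edges. It can be phrased through Barannikov's description of morphisms out of a Feynman transform by the quantum master equation \cite{Bar}. The Feynman transform is also used in \cite{CLPW}, for modules of forms which are already known. I solve the linear equation without knowing the forms of lower genus. Together with a relation at cuspidal curves, it shows that a nonzero restriction to the divisor of irreducible nodal curves must involve the differentials of both branches of the node. In low genus the same relation excludes this possibility too, and pencils of curves then bound the degree.

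Section 2 is preparatory. The two equations are derived in Sections 3 and 4 and applied to arbitrary genus in Section 5. Sections 6--8 deal with low degrees.

Notations: all varieties and stacks are complex. For a finite set $I$ with $n$ elements I put $F^k(g,I)=H^0(\Mb_{g,I},\Omega^k)$, always with $k>0$. The marked points are $z_i$, $i\in I$. The Hodge bundle is $E$, and $S_\mu$ is the Schur functor of highest weight $\mu$. The irreducible $\mathbb S_n$-module of a partition $\lambda$ is $V_\lambda$. The gluing map
\[
\xi:\Mb_{g-1,I\sqcup\{x,y\}}\to\Mb_{g,I}
\]
has image $\Delta_{irr}$. A boundary divisor is called \emph{separating} if it splits the curve into two parts of positive genus. Two standard facts are used throughout. The pullback of a form from $F^k(g,I)$ along a rational map from a smooth variety is holomorphic. A holomorphic form on a smooth proper variety is zero if its class vanishes on a dense Zariski open subset \cite{Del}.

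\section{Holomorphic forms and their symbols.}
This section recalls known results and fixes a decomposition of $F^k(g,I)$.

\subsection{Symbols.}
Let $\C\to B$ be a family of smooth curves and let $\alpha$ be a $k$-form on the fibre power $\C^I$. Contracting $\alpha$ with vertical vectors at all $n$ points gives its \emph{symbol}
\[
\sigma(\alpha)\in H^0(B,\Omega_B^{k-n}\otimes E^{\otimes I}).
\]
The \emph{fibre degree} $j(\alpha)$ of a nonzero form is the largest number of points at which the contraction with vertical vectors is nonzero. For $\eta\in F^k(g,I)$ these notions refer to the universal curve.

\subsection{Low genus and low degree.}\label{known}
I use the following facts from \cite[Theorem 1.1 and Section 3]{CLPW}.
\begin{itemize}
\item $F^k(g,I)=0$ for $k\leq10$ and all $g$.
\item In genus one every form vanishes on the fibres over $\M_{1,1}$, so $j(\eta)\leq k-1$.
\item $F^k(2,I)$ is spanned by the pullbacks of forms of top degree on the spaces $\Mb_{2,A}$, where $A\subset I$ and $|A|=k-3$.
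\end{itemize}

\subsection{Primitive forms.}
Let $g\geq2$. The following projectors are the usual K\"unneth projectors of the universal curve, compare \cite{PTY}. Let $\pi_i$ forget the point $z_i$, and let $K_i$ be the pullback of the class $\psi$ from $\Mb_{g,\{i\}}$. Put
\[
T_i\eta=\frac{1}{2g-2}\,\pi_{i*}(K_i\cdot\eta)\in F^k(g,I\setminus i).
\]
Over an \'etale chart of $\Mb_g$ choose a relative tricanonical divisor which is \'etale over the base and misses the nodes. Then
\begin{equation}\label{trace}
T_i\eta=\frac{1}{6g-6}\sum_s\eta|_{z_i=s},
\end{equation}
where $s$ runs over the local branches of the divisor. Indeed, over the smooth curves both sides have the same cohomology class, and both extend holomorphically to a smooth compactification. Over the other curves the formula follows by continuity.

By \eqref{trace} the operators $\pi_i^*T_i$ are commuting idempotents. Call $\eta$ \emph{primitive} if all $T_i\eta$ vanish, and write $P^k(g,I)$ for the space of primitive forms. The forgetful maps give
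\begin{equation}\label{decomp}
F^k(g,I)=\bigoplus_{A\subset I}P^k(g,A),\qquad \eta=\sum_A\eta_A .
\end{equation}
In genus two, $P^k(2,I)=0$ unless $k=n+3$.

\section{Master equation for the boundary values.}
The groups $H_*(\Mb_{g,n})$ form a modular operad $\mathcal P$. Its Feynman transform $\mathcal{FP}$ is spanned by stable graphs with odd edges and with cohomology classes at the vertices \cite{GK}. By \cite[Theorem 1 and Section 5.2]{Bar}, morphisms from $\mathcal{FP}$ to a twisted modular operad $\mathcal Q$ correspond to solutions of
\begin{equation}\label{qme}
dm+z\Delta m+\tfrac12\{m,m\}=0,\qquad m\in\bigoplus_{g,n}\bigl(\mathcal Q((n,g))\otimes\mathcal P((n,g))\bigr)^{\mathbb S_n}.
\end{equation}
Take for $m$ the identity of $\mathcal{FP}$ and pair \eqref{qme} with a class $\eta$. The term $\Delta m$ gives the loop decorated by $\xi^*\eta$, and the bracket gives the restrictions of $\eta$ to the other boundary divisors. Applying $d$ once more yields a linear equation on these boundary values, with one component for each graph with two edges.

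I need the components in which an edge is subdivided by a vertex of genus zero carrying a single leg $i$. Let $\C\to B$ be a family of stable curves of genus $g$ with constant dual graph, over a smooth connected base. Let $\tilde\C\to B$ be its normalization. A form $\eta\in F^k(g,I)$ induces a holomorphic form $\tilde\eta$ on $\tilde\C^I$. If $x$ and $y$ are the two branches of a node, the equation reads
\begin{equation}\label{cross}
\tilde\eta|_{z_i=x}=\tilde\eta|_{z_i=y}.
\end{equation}
It can also be checked directly: on both sides the stable model has a rational bridge, inserted at the node and carrying $z_i$.

\subsection{Persistence of the symbol.}
Suppose that $\eta$ is primitive and $\tilde\eta\neq0$. Put $r=j(\tilde\eta)$, and choose $A\subset I$ with $|A|=r$ such that the contraction $\sigma_A$ with vertical vectors at the points of $A$ is nonzero. By maximality $\sigma_A$ is a $(k-r)$-form on $B$, with coefficients in the relative canonical bundles at the points of $A$.

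Assume that there is an index $i\notin A$. As a function of $z_i$, the section $\sigma_A$ is holomorphic on a compact curve, hence constant on each of its components. For a local section $s$ of $\tilde\C\to B$, the corresponding contraction of $\tilde\eta|_{z_i=s}$ is the value of $\sigma_A$ at $z_i=s$. So by \eqref{cross} the constants agree at each node, and $\sigma_A$ does not depend on $z_i$ at all. Formula \eqref{trace} now shows that the contraction of the pullback of $T_i\eta$ equals $\sigma_A$. This contradicts $T_i\eta=0$. Hence $A=I$, which proves the following.

\begin{proposition}\label{persist}
If $\eta$ is primitive and $\tilde\eta\neq0$, then $\sigma(\tilde\eta)\neq0$.
\end{proposition}

For the universal smooth curve this says that $\sigma$ is injective on $P^k(g,I)$. It follows that $j(\eta)$ is the largest $|A|$ for which $\eta_A\neq0$.

\subsection{The loop.}\label{loop}
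Let $h\geq2$, $\eta\in P^k(h+1,I)$ and $\omega=\xi^*\eta$. The form $\omega$ is invariant under the exchange of $x$ and $y$. Among its components \eqref{decomp} I single out
\[
b=\omega_{I\sqcup\{x,y\}},\qquad a=\omega_{I\sqcup\{x\}},\qquad e=\omega_I .
\]
If all three vanish, then the contraction of $\omega$ at all points of $I$ is zero, and $\omega=0$ by Proposition \ref{persist}.

The substitution $z_i=x$ acts on $\omega_A$ as follows. If $i\notin A$, it changes nothing. If $i\in A$ and $x\notin A$, it renames $i$ as $x$. If $i,x\in A$, it produces a form whose components are indexed by subsets of $A\setminus i$.

Suppose that $b=0$, and compare in \eqref{cross} the components indexed by $(I\setminus i)\sqcup\{x,y\}$. The terms with $i\notin A$ cancel. On the left there remains $\omega_{I\sqcup\{y\}}$ with $i$ renamed as $x$, and on the right $\omega_{I\sqcup\{x\}}$ with $i$ renamed as $y$. So $a$ is invariant under the transposition of $x$ and $i$, for every $i$. Its symbol therefore has coefficients in $\Lambda^{n+1}E$, where $E$ has rank $h$.

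Suppose that also $a=0$ and $n\geq1$, and compare the components indexed by $(I\setminus i)\sqcup\{x\}$. After the same cancellation the left side is $e$ with $i$ renamed as $x$, and the right side is zero. The conclusion is as follows.

\begin{proposition}\label{solve}
Assume that $b=0$. If $a\neq0$, then $n+1\leq h$. If $a=0$ and $n\geq1$, then $\omega=0$.
\end{proposition}

\section{The relation at a cuspidal curve.}
When $x$ approaches $y$, the stable limit has an elliptic tail, and the master equation sees only the value of $\omega$ on the diagonal. Replacing the tail by a cusp, as in Schubert's compactification \cite{Sch}, gives a condition on the first normal derivative. It is the geometric counterpart of the absence of modular forms of weight two for $SL_2(\mathbb Z)$.

I keep the notation of Section \ref{loop}. Let $\C\to B$ be a Kuranishi family of a smooth curve $C$ of genus $h$, and let $w$ be a fibre coordinate centred at a point $x\in C$. Write
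\[
w(x)=c+s,\qquad w(y)=c-s,\qquad u=s^2
\]
for the coordinates of two nearby points. Being invariant under $s\mapsto-s$, the form $\omega$ descends to a holomorphic form on the smooth space
\[
Y=\Sym^2_B\C\times_B\C^I ,
\]
on which $c$ and $u$ are fibre coordinates of the first factor. Consider a point of $Y$ over $C$ with $c=u=0$, at which the $z_i$ are distinct and different from $x$.

Collapsing the divisor $(w-c)^2=u$ to a point gives a flat family of pointed curves of arithmetic genus $h+1$. They have a node for $u\neq0$ and a cusp for $u=0$. Let $U$ be the base of the miniversal deformation of the pointed cuspidal curve, and let $\varphi:Y\to U$ be a local classifying map. The space $U$ is smooth. Outside the cuspidal locus, which has codimension two, it parametrizes stable curves. So $\eta$ defines a holomorphic form $\eta_U$ on all of $U$, and $\omega=\varphi^*\eta_U$.

The differential of $\varphi$ has a kernel. For $c=0$ the local ring of the collapsed curve is generated by $w^2-u$ and $w^3-uw$. Put $w'=w-u/(3w)$. Modulo $u^2$ one has
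\[
w'^2=(w^2-u)+u/3,\qquad w'^3=w^3-uw .
\]
So to first order in $u$ the cusp is preserved. The deformation is obtained by regluing a disc in $C$ along the vector field $\pm\frac13w^{-1}\partial_w$ and then forming the cusp. Let $v_x\in T_CB=H^0(C,2K)^*$ be the evaluation at $x$ in the coordinate $w$. It is a nonzero multiple of the class of $w^{-1}\partial_w$, the Schiffer variation at $x$. Thus there is a tangent vector
\begin{equation}\label{kernel}
W=\partial_u+W',\qquad \varphi_*W=0,\qquad \iota_W\omega=0,
\end{equation}
where $W'$ is tangent to the diagonal $u=0$ and projects to a nonzero multiple of $v_x$.

Put $p=k-n$ and assume that $p\geq2$. Evaluate $\iota_W\omega$ on $\partial_c$, on vertical vectors at all $z_i$, and on $p-2$ further vectors tangent to the diagonal.

The contribution of $\partial_u$ involves only the symbol of $\omega$. In the variables $x,y$ this symbol is $\beta(w(x),w(y))\,dw(x)\wedge dw(y)$ with $\beta$ skew-symmetric, so
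\[
\sigma(\omega)\in\Omega_B^{p-2}\otimes\Lambda^2E\otimes E^{\otimes I}.
\]
Since $dw(x)\wedge dw(y)=s^{-1}du\wedge dc$, the contribution is the limit of $\beta(s,-s)/s$ at $s=0$. This is the value at $x$ of the Gaussian map of Wahl \cite{Wa},
\[
\Phi:\Lambda^2H^0(C,K)\to H^0(C,3K),\qquad f_1dw\wedge f_2dw\mapsto(f_1'f_2-f_1f_2')\,dw^3 .
\]

The contribution of $W'$ involves only the restriction of $\omega$ to the diagonal. All vertical directions of the diagonal are already used. So it is a nonzero multiple of the contraction of $\sigma(\omega|_{x=y})\in\Omega_B^{p-1}\otimes E\otimes E^{\otimes I}$ with $v_x$. This gives the second equation.

\begin{proposition}\label{cusp}
For every $x\in C$, and with a constant $\kappa\neq0$,
\begin{equation}\label{cusprel}
\Phi(\sigma(\omega))(x)=\kappa\,\iota_{v_x}\sigma(\omega|_{x=y})(x).
\end{equation}
\end{proposition}

\section{Forms in arbitrary genus.\label{general}}
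I first treat forms whose boundary values are zero. The argument is that of \cite{AC}, applied with local coefficients.

Let $g\geq2$. Suppose that $0\neq\eta\in P^k(g,I)$ pulls back to zero under $\xi$ and on all separating divisors. Let $X\subset\Mb_{g,I}$ be the preimage of $\M_g$. By \cite[III, 8.2.7]{Del} the class of $\eta$ vanishes on the complement of $X$, so it comes from $H^k_c(X)$.

The map $X\to\M_g$ is smooth and proper. The virtual cohomological dimension of $\M_g$ is $4g-5$ \cite{Har}. By duality, $H^q_c(\M_g,\mathbb V)=0$ for $q<2g-1$ and every local system $\mathbb V$ of complex vector spaces. So the class of $\eta$ in $H^k(X)$ lies in the step $2g-1$ of the Leray filtration.

Let $B\to\M_g$ be a smooth affine variety of dimension at most $2g-2$. The class of $\eta$ vanishes over $B$, and therefore so does the form. On the other hand, $\sigma(\eta)$ is a nonzero form of degree $k-n$ on $\M_g$, and it remains nonzero on a suitable $B$ of dimension $k-n$. This gives the following bound.

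\begin{proposition}\label{vcd}
If $0\neq\eta\in P^k(g,I)$ pulls back to zero under $\xi$ and on all separating divisors, then $k\geq2g-1+n$.
\end{proposition}

The restriction of $\eta$ to a separating divisor is a sum of K\"unneth components of bidegrees $(k_1,k_2)$. Observe that
\begin{equation}\label{kunneth}
\xi^*\eta=0\ \Longrightarrow\ \text{the components with $k_1=0$ or $k_2=0$ vanish.}
\end{equation}
Indeed, such a component is found by fixing the curve in one factor. This curve has positive genus, so it can be chosen with a nonseparating node.

\begin{theorem}\label{thm1}
Let $g\geq1$ and $0\neq\eta\in F^k(g,I)$.
\begin{enumerate}
\item One has $12k\geq11\,(2g+j(\eta))$. In particular $H^{k,0}(\Mb_{g,n})=0$ for $0<k<11g/6$.
\item If $g\geq3$, $\eta$ is primitive and $\xi^*\eta\neq0$, then the component $b$ of $\xi^*\eta$ is nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
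Since $k\geq11$, statement (1) holds whenever $2g+j(\eta)\leq k+1$. By Section \ref{known} this covers $g=1$ and $g=2$. Let $g=h+1\geq3$ and assume (1) in all smaller genera.

To prove (2), suppose that $b=0$. Assume first that $a\neq0$, and put $q=k-n-1$. Proposition \ref{solve} gives $n+1\leq h$. Statement (1) for $a$ then gives
\[
12q\geq22h-(n+1)\geq21h,
\]
so $q\geq h$. Since $b=0$, we have $\sigma(\omega)=0$ and $\sigma(\omega|_{x=y})=2\sigma(a)$. Fix a curve $C$ and apply any linear functional to the factor $E^{\otimes I}$ of $\sigma(a)$. The result is an element of
\[
\Lambda^qH^0(C,2K)\otimes H^0(C,K).
\]
View it as a section $\alpha(x_1,\dots,x_q;x)$ on $C^{q+1}$, skew-symmetric in the $x_l$. Relation \eqref{cusprel} says that $\alpha$ vanishes for $x=x_1$, and hence for every $x=x_l$. A holomorphic one-form on $C$ which vanishes at $q\geq h$ general points is zero. (This is a case of Green's vanishing theorem \cite{Gr}.) So $\sigma(a)=0$, contrary to $a\neq0$.

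Thus $a=0$. If $n\geq1$, then $\omega=0$ by Proposition \ref{solve}. If $n=0$, then $\omega=e$ is pulled back from $\Mb_h$, and \eqref{kernel} gives $\iota_{v_x}e=0$ for all $x$. The vectors $v_x$ span $H^0(C,2K)^*$ and $k>0$, so again $\omega=0$. This proves (2).

For (1) it is enough, by \eqref{decomp}, to consider a primitive form. Then $j(\eta)=n$, and there are three cases.

If $\xi^*\eta\neq0$, then $b$ is a nonzero form of genus $h$ and fibre degree $n+2$. Hence $12k\geq11(2h+n+2)=11(2g+n)$.

Suppose that $\xi^*\eta=0$ and that $\eta$ is nonzero on a separating divisor, with genera $g_1+g_2=g$. Apply Proposition \ref{persist} to the corresponding stratum of $\Mb_g$. It gives a partition $I=I_1\sqcup I_2$ for which the restriction of $\eta$ has nonzero contraction at all points of $I$. So this restriction contains a term $\eta_1\otimes\eta_2$ with
\[
\eta_1\in F^{k_1}(g_1,I_1\sqcup\{x\}),\qquad \eta_2\in F^{k_2}(g_2,I_2\sqcup\{y\}),\qquad j(\eta_l)\geq|I_l| .
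\]
Here $k_1,k_2>0$ by \eqref{kunneth}. Adding the inequalities for $\eta_1$ and $\eta_2$ gives the one for $\eta$.

In the remaining case Proposition \ref{vcd} gives $2g+n\leq k+1$.
\end{proof}

Relation \eqref{cusprel} also restricts $b$ itself. Suppose that $h\leq3$ and that $b$ is a form of top degree, so that $p-2=3h-3$. The right side of \eqref{cusprel} is then zero, because $\Omega_B^{p-1}=0$. The map $\Phi$ is injective for $h\leq3$: every element of $\Lambda^2H^0(C,K)$ is decomposable, and the Wronskian of two independent one-forms is nonzero. So $\sigma(b)=\sigma(\omega)=0$, and $b=0$. Combined with Theorem \ref{thm1}(2), this has the following consequence.

\begin{proposition}\label{cuspidal}
Let $h=2$ or $h=3$. Assume that $P^k(h,A)=0$ whenever $k\neq3h-3+|A|$. Then $\xi^*\eta=0$ for every $\eta\in F^k(h+1,I)$.
\end{proposition}

\section{Pencils of curves.\label{pencils}}
Pencils are the classical tool for bounding slopes of divisors on $\Mb_g$, see \cite{HMo}. Here I apply them to the symbol.

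Let $g\geq3$, $0\neq\eta\in P^k(g,I)$ and $\xi^*\eta=0$. Put $p=k-n$. Let $\C\to B$ be the Kuranishi family of an irreducible curve with one node, and let $t=0$ be the equation of the singular fibres. The symbol of $\eta$ is holomorphic wherever no $z_i$ is at a node. The complement of this locus has codimension two in the normal space $\C^I$. So the symbol extends to a section of $\Omega_B^p\otimes E^{\otimes I}$. Its pullback to $t=0$ vanishes, so it has the form $dt\wedge\sigma'+t\sigma''$. Writing $D$ for the boundary of $\Mb_g$, we obtain
\begin{equation}\label{vanish}
\sigma(\eta)\in H^0\bigl(\Omega^p(\log D)\otimes E^{\otimes I}(-\Delta_{irr})\bigr)
\end{equation}
on the locus of irreducible curves with at most one node.

A general curve $C$ of genus $3$, $4$ or $5$ is a very ample divisor on a smooth rational surface $S$. It is, respectively, a plane quartic, a curve of type $(3,3)$ on a quadric, or a member of $|-2K_S|$ on a del Pezzo surface of degree four. Take a Lefschetz pencil through $C$. Any decomposition of a member into two effective divisors has intersection number at least two. So the singular fibres are irreducible with one node. Their number is
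\[
\delta=\chi_{top}(S)+C^2+4g-4=27,\ 34,\ 40 .
\]

On the base $\mathbb P^1$ of the pencil, adjunction gives $E=H^0(S,K_S+C)\otimes\mathcal O(1)$. The bundle $\Omega^1(\log D)$ has degree $13g-\delta$, by the formula for the canonical class \cite{HM}. It is the bundle of relative quadratic differentials, and it receives a generically surjective map from $\Sym^2E$. Hence each of its $3g-3$ line summands has degree at least $2$. Every summand of $\Omega^p(\log D)\otimes E^{\otimes I}$ therefore has degree at most
\[
13g-\delta-2(3g-3-p)+n=7g+6-\delta+p+k .
\]
The section \eqref{vanish} is nonzero at $C$ and vanishes at $\delta$ points. As $p\leq3g-3$, it follows that $k\geq2\delta-10g-3$. The three values are as follows.

\begin{proposition}\label{slope}
Let $0\neq\eta\in P^k(g,I)$ and $\xi^*\eta=0$. Then $k\geq21$ if $g=3$, $k\geq25$ if $g=4$, and $k\geq27$ if $g=5$.
\end{proposition}

\section{Forms in genus three.\label{genus3}}
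The hypothesis of Proposition \ref{cuspidal} holds for $h=2$ and all $k$. So every form in genus three satisfies $\xi^*\eta=0$, and by Proposition \ref{slope} it vanishes if $k\leq20$. This already proves \eqref{conj}. To go further I express the symbol through covariants of ternary quartics, as Cl\'ery, Faber and van der Geer do for modular forms \cite{CFG}.

\subsection{Covariants.}
Let $0\neq\eta\in P^k(3,I)$ and $p=k-n$. Let $L$ be the space of linear forms in three variables. On irreducible quartics $f\in\Sym^4L$ with at most one node we have $\Omega^1(\log D)=\Sym^2E$. So $\sigma(\eta)$ is a sum of sections of bundles $S_\mu E$ with $|\mu|=2p+n=k+p$.

The residue identifies $E$ with $L\otimes\det L\cdot f^{-1}$. The remaining quartics form a set of codimension two. Hence a section of $S_\mu E$ is an equivariant polynomial map
\[
\Sym^4L\to S_\mu L\otimes(\det L)^{|\mu|}
\]
of degree $|\mu|$. By \eqref{vanish} our sections are divisible by the discriminant, which has degree $27$ and values in $(\det L)^{36}$. So each nonzero component of $\sigma(\eta)$ gives a nonzero equivariant map
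\begin{equation}\label{cov}
\Sym^{k+p-27}(\Sym^4L)\to S_\mu L\otimes(\det L)^{k+p-36}.
\end{equation}
The source is a polynomial representation, and therefore
\begin{equation}\label{mu3}
\mu_3\geq36-k-p .
\end{equation}

\subsection{Closedness.}
The form $\eta$ is closed. So $\sigma(\eta)$, regarded as a $p$-form with values in $H^1(C)^{\otimes I}$, is closed for the Gauss--Manin connection. In particular it is killed by the Kodaira--Spencer map $\theta$.

Each summand $S_\lambda E$ of $E^{\otimes I}$ is the top Hodge piece of the symplectic local system $\mathbb V_\lambda$. At a nonhyperelliptic curve, $\theta$ is the differential of the complex $\Lambda^\bullet(\Sym^2E)\otimes\operatorname{gr}\mathbb V_\lambda$. This complex computes the cohomology of the nilradical of the Siegel parabolic subalgebra of $\mathfrak{sp}_6$. The image of $\theta$ has no component in the top Hodge piece, so the kernel of $\theta$ on that piece injects into the cohomology.

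By Kostant's theorem \cite{Kos}, the cohomology is a sum of eight modules $S_\mu E$. One obtains $\mu$ by choosing signs in
\[
\pm(\lambda_1+3),\qquad \pm(\lambda_2+2),\qquad \pm(\lambda_3+1),
\]
ordering these numbers decreasingly, and adding $(1,2,3)$. The choice of three plus signs occurs in degree six. For $p\leq5$ some sign is therefore negative, and $\mu_3\leq2$. Then \eqref{mu3} gives $k\geq29$. So for $k\leq28$ we have $p=6$.

\subsection{Degrees $21$ and $22$.}
For $p=6$ the symbol lies in $(\det E)^4\otimes E^{\otimes I}$, so $\mu=\lambda+(4,4,4)$. The symmetric group acts on the multiplicity space by $V_{\lambda^T}$, since the differentials of the marked points anticommute. For $k=21$ the only map \eqref{cov}, up to a scalar, has $\mu=(9,9,9)$. For $k=22$ the only one has $\mu=(12,8,8)$. The spaces of primitive forms thus embed in $V_{(3^5)}$ and $V_{(3^4,1^4)}$.

Both spaces are nonzero. For $k=21$ this is \cite[Remark 1.4]{CLPW}. For $k=22$ take the Siegel cusp form $\chi_{4,0,8}$ of \cite{CFG}, whose highest weight is $(12,8,8)$. It defines a $22$-form on the sixteenth fibre power of the universal abelian threefold. This form has logarithmic poles on a toroidal compactification, and cuspidality removes them, see \cite[Chapter VI]{FC}. Pull it back along $(C,z)\mapsto(4z_i-K_C)_{i\in I}$. The result has nonzero symbol, because the Torelli map is generically \'etale. The results of this section are summarized as follows.

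\begin{theorem}\label{thm2}
Every holomorphic form of positive degree on $\Mb_{3,n}$ pulls back to zero under $\xi$. For $k\leq28$ one has $P^k(3,I)=0$ unless $k=n+6$. Moreover,
\begin{gather*}
H^{k,0}(\Mb_{3,n})=0\qquad\text{for }0<k\leq20,\\
H^{21,0}(\Mb_{3,n})\simeq\operatorname{Ind}_{\mathbb S_{15}\times\mathbb S_{n-15}}^{\mathbb S_n}V_{(3^5)}\boxtimes\mathbf 1,\\
H^{22,0}(\Mb_{3,n})\simeq\operatorname{Ind}_{\mathbb S_{16}\times\mathbb S_{n-16}}^{\mathbb S_n}V_{(3^4,1^4)}\boxtimes\mathbf 1 .
\end{gather*}
The last two spaces are zero for $n<15$ and $n<16$ respectively.
\end{theorem}

\section{Forms of degree at most $24$.\label{low}}
For forms which vanish on the boundary, uniruledness can take the place of unirationality. A related use of a boundary divisor appears in \cite{BV}.

Let $g\geq4$, and suppose that the coarse space of $\Mb_{g,I}$ is uniruled. Let $\eta\in F^k(g,I)$ pull back to zero on every boundary divisor. Choose a resolution $X$ of the coarse space on which the preimage $D_X$ of the boundary is a divisor. The form $\eta$ is holomorphic on $X$. Its pullback along any map into $D_X$ is zero, since after a generically finite cover such a map lifts to the normalization of a boundary divisor of the stack.

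Take a dominant family $\mathbb P^1\times T\to X$ of nonconstant rational curves, with $T$ smooth. Its general member $R$ has $K_X\cdot R\leq-2$. I claim that $R$ meets $D_X$. For $g\geq4$, every nontrivial automorphism of a smooth curve satisfies the Reid--Tai condition on its deformation space \cite{HM}, and adding marked points preserves this condition. So the interior of the coarse space has canonical singularities. Its canonical class is the restriction of the nef class $13c_1(E)+\sum\psi_i$. If $R$ missed $D_X$, we would get $K_X\cdot R\geq0$.

Hence the preimage of $D_X$ dominates $T$. The pullback of $\eta$ to $\mathbb P^1\times T$ comes from $T$ and vanishes on this preimage, so it is zero. This proves the last statement needed.

\begin{proposition}\label{uniruled}
If $g\geq4$ and $\Mb_{g,I}$ is uniruled, then a form which pulls back to zero on every boundary divisor is zero.
\end{proposition}

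\begin{theorem}\label{thm3}
$H^{k,0}(\Mb_{g,n})=0$ for $g\geq4$, $0<k\leq24$ and all $n$.
\end{theorem}

\begin{proof}
Fix $k\leq24$ and take a nonzero $\eta\in F^k(g,I)$, with $g\geq4$ minimal and then with $n$ minimal. The form $\eta$ is primitive, and it vanishes on the divisors with a rational tail. Also $\xi^*\eta=0$. For $g\geq5$ this holds by minimality. For $g=4$ it follows from Proposition \ref{cuspidal}, whose hypothesis is supplied by Theorem \ref{thm2}. Proposition \ref{slope} now excludes $g=4$ and $g=5$.

Let $g\geq6$. On a separating divisor one factor has genus at least three. By \eqref{kunneth}, a nonzero K\"unneth component has $k_1,k_2\geq11$, and hence $k_1,k_2\leq13$. But there are no forms of positive degree at most $18$ in genus at least three \cite[Theorem 1.1]{CLPW}. So $\eta$ vanishes on every boundary divisor.

Proposition \ref{vcd} gives $n\leq25-2g$, and in particular $g\leq12$. The remaining pairs are
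\[
\begin{array}{c|ccccccc}
g&6&7&8&9&10&11&12\\ \hline
n\leq&13&11&9&7&5&3&1
\end{array}
\]
All these spaces $\Mb_{g,n}$ are uniruled. See \cite{Log} for $g=6,7,9,11$, \cite{FV} for $g=8$, \cite{FP} for $g=10$, and \cite{Ben} for $g=12$. So $\eta=0$ by Proposition \ref{uniruled}.
\end{proof}

The forms of genus one and two are described in \cite[Section 3]{CLPW}. Together with that description, Theorems \ref{thm2} and \ref{thm3} give $H^{k,0}(\Mb_{g,n})$ for all $g$, $n$ and $k\leq22$. In particular \cite[Theorem 1.3]{CLPW} holds unconditionally, and the smallest positive even degree of a nonzero holomorphic form on any $\Mb_{g,n}$ is $22$.

\end{document}
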